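# Orbital semimetals and $s$-wave topological superfluids with unbounded Chern number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earlier proposals combine orbital hybridization, on-site rotation and $s$-wave attraction to obtain a fermionic superfluid with Chern number 2. I show that these ingredients give Chern numbers that grow quadratically with the number of orbitals, in a single layer with nearest-neighbor hopping. Orbitals of angular momentum $\ell$ give $|C|=2\ell(\ell+1)$ on the square lattice and $|C|=3\ell(\ell+1)$ on the triangular lattice. Tuning on-site energies realizes every even value up to $\ell(\ell+1)$. For the square $p$-orbital lattice of Arzamasovs *et al.*, I obtain a closed formula for the Chern number and find a phase with $|C|=4$ at arbitrarily weak hybridization. Each of these states is proved to be the global minimum of the mean-field energy over uniform pairing fields at weak attraction.

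---

The Chern number of a two-dimensional superfluid counts its chiral edge channels. In cold atoms one would like to generate it from the $s$-wave interaction alone. The standard route adds spin-orbit coupling and a Zeeman field [1]. Orbital lattices offer another route, in which hybridization replaces spin-orbit coupling and on-site rotation [2] replaces the Zeeman field. Hao, Guo and Zhang [3] and Arzamasovs, Li, Liu and Liu [4] found $C=2$ numerically in this way. A driven lattice gives the same value [5].

Larger values have required other resources. A stack of $n$ spin-orbit-coupled layers supports up to $n$ Majorana edge modes [6]. Three Raman-coupled hyperfine states support five, and an extension to spin $s$ gives band touchings of order $4s-1$ [7]. Large Chern numbers also occur when an external superconductor imposes the pairing [8,9].

This work shows that the Chern number of an orbital superfluid equals a monopole charge of the underlying semimetal, and that this charge grows as the square of the number of orbitals. The single-particle input is the known topology of higher-spin cones [10]. The counting of inverted levels appears for spin $3/2$ in Ref. [8]. The main task is to prove that a contact interaction, free to choose among all its orbital channels, selects a fully gapped state that keeps this charge. I know of no earlier self-consistent $s$-wave superfluid with such quadratic growth.

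*Orbital semimetal with large monopole charge —* Each site carries $N=2\ell+1$ orbitals $R(r)Y_a(\mathbf n)$, where $\ell\ge1$ and the $Y_a$ are real orthonormal spherical harmonics. The angular momentum matrices $\mathbf L$ are imaginary in this basis, and $m$ denotes an eigenvalue of $L_z$. The lattice constant and the energy unit are set to one. The spin-independent, finite-range Bloch Hamiltonian has time-reversal and twofold rotation symmetry:

$$h_0(-\mathbf k)=h_0(\mathbf k)^*=e^{i\pi L_z}h_0(\mathbf k)e^{-i\pi L_z}.\tag{1}$$

On-site rotation adds the term $-\Omega L_z$.

Call $h_0$ an *orbital semimetal* if zero is a multiple eigenvalue only at time-reversal-invariant momenta $\mathbf k_i$, and if at each of these nodes

$$h_0(\mathbf k_i+\mathbf q)=A_i(\mathbf q)+O(q^2),\qquad \operatorname{rank}\,[A_i(\mathbf q)-\Omega L_z]=N-1\tag{2}$$

for all real $(\mathbf q,\Omega)\neq0$, with $A_i$ linear in $\mathbf q$.

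The matrix in brackets is imaginary by Eq. (1), so it has $\ell$ negative levels, one zero level and $\ell$ positive levels. Let $a>0$ be the smallest value of a positive level on the unit sphere in $(q_x,q_y,\Omega)$, over all nodes. The *charge* $Q_i$ is the Chern number of the negative levels on this sphere, oriented outward. Throughout, the Chern number of a projector $P$ is $\frac1{2\pi i}\int\operatorname{tr}P\,dP\wedge dP$.

If $A_i=(\Lambda_i\mathbf q)\cdot\mathbf L$ with $\Lambda_i$ an invertible map of the plane, then

$$Q_i=\ell(\ell+1)\operatorname{sgn}\det\Lambda_i .\tag{3}$$

This is derived in Sec. S-1 of the Supplementary Material (SM).

A concrete example, with nearest-neighbor bonds $\pm\mathbf e_j$ and $t,\lambda>0$, is

$$h_0=\varepsilon(\mathbf k)-\varepsilon_s+\lambda\,(\hat z\times\mathbf s)\cdot\mathbf L,\qquad \varepsilon=-2t\sum_j\cos\mathbf k\cdot\mathbf e_j,\qquad \mathbf s=\frac{\nabla\varepsilon}{2t},\tag{4}$$

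where $\varepsilon_s$ is the saddle-point energy of $\varepsilon$. The $\lambda$ term is the orbital Rashba coupling [11]. For $\ell=1$ on the square lattice it is exactly the hybridization of Ref. [4], with $\lambda=2t_m$.

The bands are $\varepsilon-\varepsilon_s+m\lambda|\mathbf s|$, so they touch only at critical points of $\varepsilon$. Those at zero energy are the saddles: two on the square lattice and three on the triangular lattice. Each has $\det\Lambda_i<0$, so their charges add.

*$S$-wave superfluid with unbounded Chern number —* Now load two spin states with a contact attraction of strength $g>0$. Projected on the orbitals, the interaction acts on pair amplitudes $X$ as

$$V(X)=\int d\mathbf n\;YY^T\,(Y^TXY).\tag{5}$$

For $\ell=1$ one finds $V(X)\propto(\operatorname{tr}X)\mathbb 1+X+X^T$, which is the interaction of Ref. [4] with $U=3W$.

As in Ref. [4], I decouple the interaction in the pairing channel and take the pairing matrix $\Delta$ to be uniform. It is otherwise an arbitrary complex matrix in the range of $V$. The Bogoliubov–de Gennes (BdG) Hamiltonian and the zero-temperature energy per site are

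$$H(\Delta)=\begin{pmatrix}h_+&\Delta\\ \Delta^\dagger&-h_-\end{pmatrix},\qquad h_\pm=h_0-\mu\mp\Omega L_z,\tag{6}$$

$$\mathcal E(\Delta)=\frac{\langle\Delta,V^{-1}\Delta\rangle}{g}-\frac12\int_{\mathbf k}\big[\operatorname{tr}|H(\Delta)|-\operatorname{tr}|H(0)|\big].\tag{7}$$

Here $\langle X,X'\rangle=\operatorname{tr}X^\dagger X'$, and $\int_{\mathbf k}$ is the zone average.

Let $C$ be the Chern number of the negative levels of Eq. (6), as in Ref. [4]. It corresponds to $2|C|$ Majorana edge modes. Spin-rotation symmetry places the system in class C, where $C$ is even [3,12]. Reversing $\Omega$ reverses $C$.

The phrase "the weak-coupling ground state has Chern number $C$" has the following meaning. With all other parameters fixed and $g$ sufficiently small, *every* global minimizer of Eq. (7) is nonzero, is fully gapped and has that Chern number.

**Theorem 1.** *Let $h_0$ be an orbital semimetal. For all sufficiently small $\Omega>0$, and almost every $\mu\in[a\Omega/4,a\Omega/2]$ at which a Fermi surface exists, the weak-coupling ground state has*

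$$C=\sum_iQ_i .\tag{8}$$

*Its gap is at least $\|\Delta\|$ times a positive constant that depends only on $\ell$.*

The mechanism is visible at a node. For scalar pairing the BdG levels there are $-\Omega m\pm\sqrt{\mu^2+\Delta^2}$. Rotation inverts each doublet $\pm m$, and that doublet contributes $2m$ to the charge. The Fermi surface lies far enough from the nodes that its states are almost unaffected by the rotation. The attraction therefore selects a nearly positive definite $\Delta$, which adds no winding of its own. The proof is in Secs. S-2 to S-4.

In Eq. (4) the $m=0$ band always supplies a Fermi surface. For every ratio $\lambda/t$, Theorem 1 therefore gives these values of $|C|$:

| Lattice | general $\ell$ | $p$ | $d$ | $f$ |
|---|---|---|---|---|
| square | $2\ell(\ell+1)$ | 4 | 12 | 24 |
| triangular | $3\ell(\ell+1)$ | 6 | 18 | 36 |

The triangular lattice thus has $\tfrac32(N^2-1)$ Majorana edge modes. A stack of layers [6] with the same number of states per cell has at most $N$.

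Theorem 1 also covers orbital-dependent hopping. For any hopping matrix even in $\mathbf k$ that obeys Eq. (1), an on-site potential can cancel its value at $\Gamma$. Any $\lambda\ne0$ then makes $\Gamma$ a node of charge $\ell(\ell+1)$. The theorem applies provided no other band degeneracy lies at that energy.

The doublets can also be inverted selectively.

**Theorem 2.** *On the square lattice let*

$$h_0=2t(2-\cos k_x-\cos k_y)+\lambda(\hat z\times\mathbf s)\cdot\mathbf L+\operatorname{diag}(E_{|m|}).\tag{9}$$

*For every even integer $n$ with $|n|\le\ell(\ell+1)$ there are $\lambda,\Omega,\mu$ and on-site energies $E_{|m|}$ for which the weak-coupling ground state has $C=n$.*

Every Chern number allowed in class C therefore occurs in this family. The proof is in Sec. S-5.

*The square $p$-orbital lattice revisited —* The lattice of Ref. [4] itself supports more than $C=2$. After a constant phase change of $p_z$, its Hamiltonian is

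$$h_0-\mu=\begin{pmatrix}\xi_x&0&r_x\\0&\xi_y&r_y\\r_x&r_y&\xi_z\end{pmatrix},\qquad \mathbf r=2t_m(\sin k_x,\sin k_y),\tag{10}$$

where

$$\xi_{x,y}=2t_\parallel\cos k_{x,y}-2t_\perp\cos k_{y,x}-\mu,\qquad \xi_z=-2t_z(\cos k_x+\cos k_y)-\mu .$$

All four amplitudes are positive, and $t_d\equiv t_\parallel-t_\perp>0$. For $\Delta=\operatorname{diag}(\Delta_1,\Delta_1,\Delta_2)$ with positive entries, define

$$Z=\operatorname{diag}(\xi_x,\xi_y)+i\Delta_1-\frac{\mathbf r\mathbf r^T}{\xi_z+i\Delta_2},\qquad f=\xi_x-\xi_y-\frac{[2\Delta_1\xi_z+\Delta_2(\xi_x+\xi_y)](r_x+ir_y)^2}{2\Delta_1(\xi_z^2+\Delta_2^2)+\Delta_2|\mathbf r|^2}.\tag{11}$$

**Theorem 3.** *(a) For $\Omega>0$ and any $\Delta_1,\Delta_2>0$, the gap closes exactly where $f=0$ and $|\det Z|=\Omega^2$. If the gap is open and the zeros of $f$ are isolated, $C$ is the sum of the winding numbers of $f$ at those zeros where $|\det Z|<\Omega^2$.*

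*(b) Let $t_d>4t_z$, and fix any ratio $\Omega/t_m>4$. There is $c_1>0$ such that, for small $t_m$, the weak-coupling ground state has $C=-4$ for all $|\mu|<c_1t_m$ outside a set of relative measure $O(t_m^{1/6})$.*

The new phase lies near half filling. It comes from the four points $(\pm\pi/2,\pm\pi/2)$, where all three bands cross, rather than from the quadratic touching at $\Gamma$. It needs neither strong hybridization nor fast rotation. The proof is in Sec. S-6.

*Conclusions —* A contact attraction converts the monopole charge of an orbital semimetal into the Chern number of a superfluid. With nearest-neighbor hopping this raises the value 2 of Refs. [3,4] to $3\ell(\ell+1)$ in magnitude, and already gives 4 and 6 with $p$ orbitals. Each phase survives small changes of $h_0$ that respect Eq. (1), because the conditions used in Sec. S-2 are open.

These results concern the energy (7). Hartree–Fock shifts, nonuniform orders and fluctuations are not treated, and the smallness thresholds are not evaluated. The tight-binding amplitudes are taken as inputs. I do not give a laser configuration that produces them.

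## References

[1] M. Sato, Y. Takahashi and S. Fujimoto, Phys. Rev. Lett. **103**, 020401 (2009); J. D. Sau, R. M. Lutchyn, S. Tewari and S. Das Sarma, Phys. Rev. Lett. **104**, 040502 (2010).

[2] N. Gemelke, E. Sarajlic and S. Chu, arXiv:1007.2677; C. Wu, Phys. Rev. Lett. **101**, 186807 (2008).

[3] N. Hao, H. Guo and P. Zhang, arXiv:1707.01241.

[4] M. Arzamasovs, S. Li, W. V. Liu and B. Liu, arXiv:2101.03774.

[5] S.-L. Zhang, L.-J. Lang and Q. Zhou, arXiv:1505.04009.

[6] B. Huang, C. F. Chan and M. Gong, arXiv:1408.3163.

[7] J. Hou, H. Hu and C. Zhang, arXiv:1809.04537.

[8] A. Shitade and Y. Nagai, arXiv:1512.07997.

[9] J. Röntynen and T. Ojanen, Phys. Rev. Lett. **114**, 236803 (2015); D. S. Antonenko, L. Fu and L. I. Glazman, arXiv:2601.00108.

[10] M. V. Berry, Proc. R. Soc. A **392**, 45 (1984); Z. Lan *et al.*, arXiv:1102.5283; B. Dóra, J. Kailasvuori and R. Moessner, arXiv:1104.0416.

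[11] S. R. Park *et al.*, Phys. Rev. Lett. **107**, 156803 (2011); for pairing with this coupling, M. T. Mercaldo, C. Ortix and M. Cuoco, arXiv:2305.10039.

[12] A. P. Schnyder, S. Ryu, A. Furusaki and A. W. W. Ludwig, Phys. Rev. B **78**, 195125 (2008).

[13] C. Hainzl and R. Seiringer, Phys. Rev. B **77**, 184517 (2008).

[14] M. S. Scheurer, Phys. Rev. B **93**, 174509 (2016); A. Haim, E. Berg, K. Flensberg and Y. Oreg, arXiv:1605.07179.

---

# Supplementary Material

## S-1. Berry flux and the charge of a node

**Lemma 1.** *Suppose that, away from isolated points, a smooth gapped Hamiltonian has the form $e^{-i\phi S}H'e^{i\phi S}$. Here $S$ is a fixed Hermitian matrix and $H'$ is real in a fixed eigenbasis of $S$. Let $P$ project on the negative levels, and put $j=\operatorname{tr}SP$. Then the Chern number is the sum, over those points, of $j$ times the winding number of $\phi$.*

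*Proof.* Choose a local real orthonormal frame $v$ for the negative levels of $H'$, and put $U=e^{-i\phi S}v$. Since $\operatorname{tr}v^Tdv=0$, we have $\operatorname{tr}U^\dagger dU=-ij\,d\phi$. Hence

$$\frac1{2\pi i}\operatorname{tr}P\,dP\wedge dP=-\frac1{2\pi}\,d(j\,d\phi).$$

Apply Stokes' theorem outside small discs around the isolated points. ∎

For Eq. (3), take $S=L_z$ and let $\phi$ be the polar angle of $\Lambda_i\mathbf q$. At the poles $\Omega=\pm1$ one has $j=\pm\ell(\ell+1)/2$, and $\phi$ winds by $\pm\operatorname{sgn}\det\Lambda_i$. The two contributions add up to Eq. (3).

## S-2. The ground state at weak coupling

The reduction to a Fermi-surface eigenvalue problem is standard for one band [13]. Here is the multiband version needed.

By Eq. (1), the antiunitary map $\psi\mapsto e^{i\pi L_z}\psi^*$ commutes with $h_0(\mathbf k)$ and reverses $L_z$. Thus $h_+(\mathbf k)$ and $h_-(\mathbf k)$ have the same spectrum. This remains true if $\Omega$ depends on $\mathbf k$.

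Call the Fermi surface $F=\{\det h_+=0\}$ *regular* if it is nonempty and, at each of its points, exactly one eigenvalue $e(\mathbf k)$ vanishes, with $\nabla e\neq0$. Let $u$ and $w$ be the corresponding unit eigenvectors of $h_+$ and $h_-$. Define

$$K(X)=\oint_F|u^\dagger Xw|^2\,d\nu,\qquad d\nu=\frac{dl}{|\mathrm{BZ}|\,|\nabla e|}.\tag{S1}$$

Let $\kappa$ be the maximum of $K$ subject to $\langle X,V^{-1}X\rangle=1$. It is the largest eigenvalue of $VK$, with $K$ regarded as an operator. Call $X$ *nodeless* if $u^\dagger Xw\neq0$ on $F$.

Near $F$ the states $(u,0)$ and $(0,w)$ are separated in energy from all others. Degenerate perturbation theory therefore splits $H(\Delta)$ into an invertible block and the block

$$\begin{pmatrix}e&u^\dagger\Delta w\\ w^\dagger\Delta^\dagger u&-e\end{pmatrix}+O(\|\Delta\|^2).\tag{S2}$$

Equation (S2) gives a *deformation rule*. Take a compact continuous family of isospectral pairs $h_\pm$ and matrices $X$. Suppose that zero is at most a simple eigenvalue of $h_\pm$, and that $X$ is always nodeless. Then $H(\delta X)$ is gapped throughout the family for small $\delta>0$, so its Chern number is constant along any path in the family.

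**Lemma 2.** *Let $F$ be regular, and let $\kappa>0$ be a simple eigenvalue with normalized eigenvector $X_*$. As $g\to0$, every minimizer of Eq. (7) has the form*

$$\Delta=se^{i\theta}\big[X_*+O(\sqrt g)\big],$$

*with $s$ bounded above and below by constant multiples of $e^{-1/\kappa g}$. If $X_*$ is nodeless, the gap is $s[\min_F|u^\dagger X_*w|+o(1)]$, and the Chern number is that of $H(\delta X_*)$ for small $\delta$.*

*Proof.* Write $\Delta=sX$ with $X$ normalized. The integral in Eq. (7) is $O(s)$. A minimizer therefore exists, and $\mathcal E\le0$ forces $s=O(g)$.

On invertible blocks $\operatorname{tr}|\cdot|$ is smooth. Its first-order change vanishes, because $\operatorname{sgn}H(0)$ is diagonal in particle-hole space while the pairing is off-diagonal. These blocks, and all momenta away from $F$, contribute $O(s^2)$.

By Eq. (S2), the remaining contribution to $\frac12[\operatorname{tr}|H(\Delta)|-\operatorname{tr}|H(0)|]$ is

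$$\sqrt{e^2+s^2|u^\dagger Xw|^2}-|e|+O(s^2).$$

Use $e$ as a coordinate normal to $F$. The strip $|e|<s$ contributes $O(s^2)$ to the integral. Outside it, the square root minus $|e|$ equals $s^2|u^\dagger Xw|^2/2|e|+O(s^4/|e|^3)$. Integration gives

$$\mathcal E(sX)=s^2\big[g^{-1}-K(X)\ln(1/s)+R\big],\qquad|R|\le R_0,\tag{S3}$$

with $R_0$ independent of $X$, $g$ and small $s$.

Define $s_0$ by $\kappa\ln(1/s_0)=g^{-1}+R_0+1$. Then $\mathcal E(s_0X_*)\le-s_0^2$. A minimizer with $s=ys_0$ must therefore satisfy

$$y^2\big[\kappa\ln y-2R_0-1+(\kappa-K(X))\ln(1/s)\big]\le-1 .$$

The last term in the bracket is nonnegative, so $y$ is bounded above and away from zero. It follows that $\kappa-K(X)=O(g)$. Simplicity of $\kappa$ then gives $X=e^{i\theta}X_*+O(\sqrt g)$.

The statements on the gap and the Chern number follow from Eq. (S2) and the deformation rule. ∎

## S-3. Selection of the pairing channel

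Positivity of the leading channel is familiar for time-reversal-invariant systems [14]. The version needed here is uniform and tolerates broken time reversal.

Define the mismatch $\beta(\mathbf k)=\min_\theta\|u-e^{i\theta}w\|$, and let $\bar\beta$ be its average over $F$ with weight $d\nu$. For any probability distribution of unit vectors $u$, put $K_0(X)=\mathbb E\,|u^\dagger Xu|^2$.

**Lemma 3.** *The largest eigenvalue of $VK_0$ is positive and simple. Its normalized eigenvector can be chosen real symmetric with $X_0\ge c_\ell\mathbb 1$, where $c_\ell\in(0,1]$ depends only on $\ell$.*

*Take the distribution of $u$ induced by $d\nu$. If $\bar\beta$ is small enough, then $\kappa$ is positive and simple. For a suitable phase, $\|X_*-X_0\|\to0$ as $\bar\beta\to0$, uniformly over all Fermi surfaces.*

*Proof.* Let $\mathcal A$ map $X$ to the function $Y^TXY$ on the sphere, so that $V=\mathcal A^\dagger\mathcal A$. The nonzero eigenvalues of $VK_0$, with multiplicities, are those of $\mathcal AK_0\mathcal A^\dagger$. This is an integral operator with kernel

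$$\mathbb E\,|Y(\mathbf n)^Tu|^2\,|Y(\mathbf n')^Tu|^2 .$$

The kernel is a nonnegative polynomial with integral one, so it is positive almost everywhere. By the Perron–Frobenius theorem for positive kernels, the largest eigenvalue is simple and its eigenfunction $\varphi$ is positive almost everywhere. Hence $X_0\propto\int d\mathbf n\,\varphi\,YY^T$ is real and positive definite.

The possible forms $K_0$ make up the convex hull of a compact set in a finite-dimensional space, which is compact. The spectral gap of $VK_0$ and the smallest eigenvalue of $X_0$ are continuous and positive on this set. Both therefore have positive lower bounds that depend only on $\ell$.

Finally,

$$\Big|K(X)\Big/\oint_F d\nu-K_0(X)\Big|\le2\bar\beta\,\|X\|^2 .$$

Perturbation theory for a simple eigenvalue gives the second part of the lemma. ∎

Suppose an orbital rotation leaves $K$ invariant. By simplicity it multiplies $X_*$ by a phase. Since $\operatorname{tr}X_*\ne0$, that phase is one. The same holds for $K_0$ and $X_0$.

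## S-4. Proof of Theorem 1

**Step 1: there are no Fermi points near the nodes.** Around each node draw a disc of radius $q_0=c\sqrt\Omega$. Choose $c$ so that the remainder in Eq. (2) has norm at most $a\Omega/8$ on the disc.

For later use, replace $\Omega$ by any smooth $\Omega(\mathbf k)\in[0,\Omega]$ that equals $\Omega$ for $q\le q_0/2$. For small $\Omega$ we have $q_0/2\ge\Omega$, so $q^2+\Omega(\mathbf k)^2\ge\Omega^2$ throughout the disc.

Each eigenvalue of $A_i\mp\Omega(\mathbf k)L_z-\mu$ then either equals $-\mu$ or has modulus at least $a\Omega/2$. Hence $h_\pm$ are invertible on the discs. They stay invertible while the remainder is scaled to zero.

**Step 2: the mismatch is small on the Fermi surface.** Outside the discs, $h_0$ has at most one eigenvalue of modulus below $c'\sqrt\Omega$, for some $c'>0$. Near a node this holds because $2\ell$ eigenvalues have modulus at least $aq-O(q^2)$. Elsewhere it follows from compactness.

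A unit null vector of $h_\pm$ satisfies $\|h_0u\|=O(\Omega)$. It therefore lies within $O(\sqrt\Omega)$ of that single eigenvector of $h_0$, up to a phase. The null spaces are thus one-dimensional, and $\beta=O(\sqrt\Omega)$ at every Fermi point.

For constant $\Omega$, Sard's theorem makes a nonempty $F$ regular for almost every $\mu$.

**Step 3: deformation.** By Lemma 3 and Step 2, for small $\Omega$ every $X$ on the segment from $X_*$ to $\mathbb 1$ satisfies $|u^\dagger Xw|\ge c_\ell/2$ on $F$. Lemma 2 gives the stated gap, and shows that $C$ is the Chern number of $H(\delta\mathbb 1)$.

Now deform $\Omega$ linearly to $\Omega\chi(\mathbf k)$. The cutoff $\chi\in[0,1]$ is smooth, equals one for $q\le q_0/2$, and vanishes outside the discs. Steps 1 and 2 hold all along this path. By the deformation rule, $C$ is unchanged.

**Step 4: evaluation.** Outside the discs we now have $H=(h_0-\mu)\tau_z+\delta\tau_x$, where the $\tau$'s are Pauli matrices in particle-hole space. This matrix has $N$ negative levels, and it has positive expectation value on every nonzero vector $(\psi,\psi)$. Therefore the map $(\psi_1,\psi_2)\mapsto\psi_1-\psi_2$ identifies its negative space with $\mathbb C^N$. This trivializes the bundle outside the discs, so $C$ is a sum of contributions from the discs.

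On a disc, Step 1 lets us send both $\delta$ and the remainder to zero. The negative space becomes

$$\operatorname{Neg}(A_i-\chi\Omega L_z-\mu)\oplus\operatorname{Pos}(A_i+\chi\Omega L_z-\mu).$$

On the boundary the two summands are orthogonal complements in $\mathbb C^N$. The trace of the Berry connection therefore vanishes there in the trivialization above, and the disc contributes its total Berry flux.

The second summand has curvature opposite to that of $\operatorname{Neg}(A_i+\chi\Omega L_z-\mu)$. The flux is thus the Chern number of the lowest $\ell+1$ levels of the matrix in Eq. (2), on the closed surface formed by the two sheets $(\mathbf q,\pm\chi\Omega)$. This surface encloses the origin once.

The zero level of an imaginary matrix has a real eigenvector and carries no curvature. The remaining $\ell$ levels give $Q_i$. ∎

## S-5. Proof of Theorem 2

Set $t=1$. It suffices to treat $n\ge0$. Choose $I\subset\{1,\dots,\ell\}$ with $2\sum_{m\in I}m=n$. This is possible because the subset sums take every value from $0$ to $\ell(\ell+1)/2$.

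Put $\eta_m=0$ for $m\in I\cup\{0\}$, and $\eta_m=2m$ for the other $m>0$. Take

$$\Omega=\lambda^2\omega,\qquad E_{|m|}=\Omega\eta_{|m|},\qquad\mu=\Omega\mu',\qquad0<\mu'<1 .$$

For $m\ge1$ we then have $|\eta_m-\mu'|<m$ exactly when $m\in I$.

With $\mathbf k=\lambda\mathbf q$ and $\lambda\to0$,

$$\lambda^{-2}h_\pm\to q^2+(\hat z\times\mathbf q)\cdot\mathbf L+\omega D_\pm,\qquad D_\pm=\operatorname{diag}(\eta_{|m|})-\mu'\mp L_z .\tag{S4}$$

The convergence holds together with first derivatives on bounded sets, and all Fermi points have bounded $q$. I first study the isotropic model (S4) at small $\omega$.

**Fermi circles.** Let $D_0$ be the expectation value of $D_\pm$ in the null vector of $L_x$. Restrict $\mu'$ to an open interval on which $D_0\ne0$.

The squared Fermi radii are the positive roots of $\Pi(z)=\det(z+\sqrt zL_x+\omega D_+)$. Conjugation by $e^{i\pi L_z}$ shows that this is a polynomial in $z$, of degree $2\ell+1$. As $\omega\to0$ its roots fall into three groups.

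1. At $\omega=0$, $\Pi=z^{\ell+1}\prod_{m=1}^\ell(z-m^2)$. So $\ell$ simple roots tend to $1^2,\dots,\ell^2$.
2. One has $\omega^{-\ell-1}\Pi(\omega y)\to(\ell!)^2(-y)^\ell(y+D_0)$. So one simple root is $z\simeq-\omega D_0$.
3. One has $\omega^{-N}\Pi(\omega^2x)\to p(x)\equiv\det(\sqrt xL_x+D_+)$. This polynomial has degree $\ell$, and $p(0)\ne0$. So the last $\ell$ roots are $z\simeq\omega^2x_i$, where the $x_i$ are the roots of $p$.

For $r>0$ the matrix $rL_x+D_\pm$ is tridiagonal in $m$ with nonzero off-diagonal entries. Its eigenvalues are therefore simple and analytic in $r$. Changing $\mu'$ only shifts them, so for almost every $\mu'$ the positive roots of $p$ are simple. For small $\omega$, all positive roots of $\Pi$ are then simple, and $F$ is regular.

**Pairing channel.** A circle of radius $q$ has weight proportional to $q/|\partial_qe|$. This tends to $1$ for each circle of group 1, and to $1/2$ for group 2 when it is present. It is $O(\omega)$ for group 3.

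In groups 1 and 2 we have $\omega/q\to0$, so $u$ and $w$ tend to the same eigenvector of $(\hat z\times\mathbf q)\cdot\mathbf L$. The normalized form $K$ therefore tends to a rotation-invariant $K_0$, which does not depend on $\mu'$ within the chosen interval.

By Lemma 3, $X_*$ tends to a positive definite matrix $X_0$ that commutes with $L_z$. This $X_0$ is diagonal in $m$ and independent of $\mu'$.

**Absence of nodes.** In groups 1 and 2 the limit of $|u^\dagger X_0w|$ is at least $c_\ell$.

In group 3 the limit is $|v_+(r)^TX_0v_-(r)|$ at $r=\sqrt{x_i}$. Here $v_\pm$ are real eigenvectors of $rL_x+D_\pm$ with the same band index, and they do not depend on $\mu'$. For each band this overlap is analytic in $r>0$ and has a nonzero limit as $r\to\infty$. It therefore has at most countably many zeros. Exclude the values of $\mu'$ that place a Fermi circle at such a zero.

For small $\omega$, the whole segment from $X_*$ to $X_0$ is now nodeless. Fix such an $\omega$. Regularity, simplicity of $\kappa$ and absence of nodes all persist on the lattice for small $\lambda$. By Lemma 2 and the deformation rule, $C$ is the Chern number of $H(\delta X_0)$.

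**Chern number.** Lemma 1 applies to $H(\delta X_0)$ with $S=L_z$ and $\phi$ the polar angle of $\hat z\times\mathbf s$. At the three zeros of $\mathbf s$ other than $\Gamma$, all bands are empty and $j=0$.

At $\Gamma$ the winding is one, and the levels with label $m$ are

$$-\Omega m\pm\sqrt{\Omega^2(\eta_{|m|}-\mu')^2+\delta^2(X_0)_{mm}^2}.$$

For $m\in I$ and small $\delta$, both levels with label $m$ are negative and both with label $-m$ are positive. Every other label has one negative level. Hence $C=j=2\sum_{m\in I}m=n$. ∎

## S-6. Proof of Theorem 3

### Part (a)

In the basis of Eq. (10), $H=(h_0-\mu)\tau_z+\Delta\tau_x-\Omega L_z$, and $L_z$ acts as $\sigma_y$ on $(p_x,p_y)$. Rotate particle-hole space so that $\tau_z\to\tau_x$ and $\tau_x\to\tau_y$.

The $p_z$ block then has the off-diagonal entry $\xi_z+i\Delta_2$, which stays in the upper half-plane. That block is invertible and has Chern number zero. Its Schur complement is

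$$\begin{pmatrix}-\Omega\sigma_y&Z^*\\Z&-\Omega\sigma_y\end{pmatrix}.$$

Congruence by a smooth invertible matrix preserves gap closings and the isomorphism class of the negative bundle. So it is enough to study this complement.

The real symmetric matrix $B=\operatorname{Im}Z$ is positive definite. Apply the further congruence $B^{-1/2}$, and rotate the $\tau$'s back. The result is

$$M\tau_z+\tau_x-\tilde\Omega\sigma_y,\qquad \tilde\Omega=\frac{\Omega}{\sqrt{\det B}},$$

where

$$M=B^{-1/2}(\operatorname{Re}Z)B^{-1/2}=M_0+M_1\sigma_x+M_3\sigma_z .$$

This has the familiar two-band form [1]. With $d^2=M_1^2+M_3^2$, its determinant is

$$(M_0^2+1-d^2-\tilde\Omega^2)^2+4d^2 .$$

The gap therefore closes exactly when $d=0$ and $\tilde\Omega^2=M_0^2+1$. At $d=0$ we have $Z=(M_0+i)B$, so the second condition reads $|\det Z|=\Omega^2$.

Apply Lemma 1 with $S=\sigma_y/2$ and $\phi=\arg(M_3+iM_1)$. At a zero of $d$ the levels are $-\tilde\Omega\sigma_y\pm\sqrt{M_0^2+1}$. Thus $j=1$ if $|\det Z|<\Omega^2$, and $j=0$ otherwise.

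It remains to compare $M_3+iM_1$ with $f$. Let

$$T=\operatorname{Re}Z-\frac{\operatorname{tr}\operatorname{Re}Z}{\operatorname{tr}B}\,B .$$

Direct substitution gives $T_{xx}-T_{yy}+2iT_{xy}=f$. The traceless part of $M$ is the traceless part of $B^{-1/2}TB^{-1/2}$. This linear map on traceless symmetric matrices is invertible for every $B>0$, and it deforms to the identity as $B\to\mathbb 1$. So $M_3+iM_1$ and $f$ have the same zeros and the same winding numbers. ∎

### The four diagonal zeros

Assume $\Omega<2t_d-|\mu|$. Put $\rho=\Delta_2/\Delta_1$ and $\gamma=\rho t_d-2t_z$, and suppose $\gamma>0$. The square bracket in Eq. (11) equals

$$2\Delta_1\big[\gamma(\cos k_x+\cos k_y)-(1+\rho)\mu\big].$$

The condition $\operatorname{Im}f=0$ requires that either this bracket or $r_xr_y$ vanish.

On a line $r_y=0$ we have

$$|\xi_y|\ge2t_d-|\mu|>\Omega .\tag{S5}$$

There $f$ is analytic and is nonzero at $(\pi,0)$ and $(0,\pi)$, so it has finitely many zeros. At each of them $Z=(M_0+i)B$ is diagonal with $B_{xx}\ge B_{yy}$. Hence $|\det Z|\ge|Z_{yy}|^2>\Omega^2$, and these zeros do not contribute. The same holds on the lines $r_x=0$.

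If the bracket vanishes, $f=0$ requires $\xi_x=\xi_y$. This means

$$\cos k_x=\cos k_y=\zeta\equiv\frac{(1+\rho)\mu}{2\gamma}.$$

For $|\zeta|<1$ there are four such points. At each, the gradients of $\operatorname{Re}f$ and $\operatorname{Im}f$ with respect to $(\cos k_x,\cos k_y)$ are positive multiples of $(1,-1)$ and $-r_xr_y(1,1)$. The change of variables to $\mathbf k$ has the sign of $r_xr_y$. All four winding numbers are therefore $-1$.

At these points $M_0=-\xi_z/\Delta_2$, so

$$|\det Z|=\Omega_c^2\equiv\frac{(4t_z\zeta+\mu)^2+\Delta_2^2}{\rho^2}+\frac{8t_m^2(1-\zeta^2)}{\rho}.\tag{S6}$$

Consequently $C=-4$ whenever $\Omega_c<\Omega<2t_d-|\mu|$.

### Part (b)

**Regularity.** Suppose an eigenvector of $h_+$ has no $p_z$ component and $\mathbf r\ne0$. Its in-plane part is orthogonal to $\mathbf r$, so it can be chosen real. The imaginary part of the eigenvalue equation then forces it to vanish.

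A degenerate eigenspace would contain such a vector. Degeneracies therefore occur only at the four points where $\mathbf r=0$. By Sard's theorem, $F$ is regular for almost every $\mu$ in the range considered.

**Small mismatch.** At $\mu=0$ the functions $\xi_x,\xi_y,\xi_z$ are pairwise independent linear forms in $(\cos k_x,\cos k_y)$. Remove discs of radius $t_m^{2/3}$ around $(\pm\pi/2,\pm\pi/2)$. Outside them, at most one of the three functions has modulus below a fixed multiple of $t_m^{2/3}$. All other terms in $h_\pm$ are $O(t_m)$. As in Step 2 of Sec. S-4, it follows that $\beta=O(t_m^{1/3})$ there.

The discs have area $O(t_m^{4/3})$. By the coarea formula, their weight $\oint d\nu$, averaged over $|\mu|<c_1t_m$, is $O(t_m^{1/3})$. By Markov's inequality this weight is below $t_m^{1/6}$, except on a set of $\mu$ of relative measure $O(t_m^{1/6})$.

The total weight is bounded below by that of a fixed arc of the $p_x$ Fermi line. Hence $\bar\beta\to0$ for all remaining $\mu$, and Lemma 3 applies.

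**Form of $X_*$.** Fourfold rotation symmetry makes $X_*=\operatorname{diag}(X_1,X_1,X_2)$.

The mirror $G=\operatorname{diag}(-1,1,1)$ satisfies $h_\pm(-k_x,k_y)=G\,h_\pm(\mathbf k)^*G$. So $K(X^*)=K(X)$ for diagonal $X$, and $X_*$ can be chosen real.

In the real orbital basis, the fourfold-symmetric matrix $X_0$ is a positive multiple of $V(\alpha)$, where $\alpha=K_0X_0\ge0$. Normalize $\operatorname{tr}\alpha=1$. Then the ratio of the $zz$ and $xx$ entries of $X_0$ is

$$\frac{1+2\alpha_{zz}}{2-\alpha_{zz}}\in\left[\tfrac12,3\right].$$

Thus $\rho=X_2/X_1$ lies within $o(1)$ of this interval. Since $t_d>4t_z$, the quantity $\gamma$ is bounded below by a positive constant.

As $\Delta\to0$, Eq. (S6) now gives $\Omega_c^2\le[16+o(1)]t_m^2+O(\mu^2)$. This is less than $\Omega^2$ if $c_1$ is small enough. Therefore $H(\delta X_*)$ has $C=-4$ for small $\delta$.

**Absence of nodes.** In the basis of Eq. (10) we have $w=u^*$. A node would be a null vector $u=(\mathbf p,u_z)$ of $h_+$ with $p_x^2+p_y^2+\rho u_z^2=0$.

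If $u_z=0$, the regularity argument gives $\mathbf r=0$. Then $\mathbf p\propto(1,\pm i)$ requires $|\xi_y|=\Omega$, which contradicts Eq. (S5).

Otherwise set $u_z=1$. The node condition says that $\operatorname{Re}\mathbf p\perp\operatorname{Im}\mathbf p$ and $|\operatorname{Im}\mathbf p|^2=|\operatorname{Re}\mathbf p|^2+\rho$. The third row of $h_+u=0$ gives $\mathbf r\perp\operatorname{Im}\mathbf p$. So, for a unit vector $\mathbf e$ and $\mathbf e'=\hat z\times\mathbf e$,

$$\mathbf p=b_1\mathbf e+ib_2\mathbf e',\qquad\mathbf r=r\mathbf e,\qquad b_2^2=b_1^2+\rho,\qquad\xi_z=-rb_1 .$$

With $\Xi=\operatorname{diag}(\xi_x,\xi_y)$, the first two rows read

$$b_2\,\Xi\mathbf e'=\Omega b_1\mathbf e',\qquad b_1\,\Xi\mathbf e=(\Omega b_2-r)\mathbf e .$$

Thus $\mathbf e'$ is an eigenvector of $\Xi$ with an eigenvalue of modulus below $\Omega$. If $\xi_x\ne\xi_y$, then $\mathbf e'$ lies along an axis, say $\hat y$. This gives $r_y=0$ and $|\xi_y|<\Omega$, again contradicting Eq. (S5).

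Hence $\xi_x=\xi_y=\Omega b_1/b_2$. The remaining equations give $r=\Omega\rho/b_2$ and $\xi_z=-\rho\xi_x$. So $\mathbf k$ is one of the four diagonal zeros, and

$$\frac{\xi_z^2}{\rho^2}+\frac{r^2}{\rho}=\Omega^2 .$$

This is the equality $\Omega=\Omega_c$ at $\Delta=0$, which was excluded above. Therefore $X_*$ is nodeless, and Lemma 2 shows that every weak-coupling minimizer is gapped with $C=-4$. ∎
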